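\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\on}{\operatorname}
\newcommand{\VE}{\on{VE}}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dCE}{\mathrm{d}_{CE}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
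\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\wt}{\widetilde}
\newcommand{\bx}{\bar{\xi}}
\newcommand{\eps}{\epsilon}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\tz}{\mathsf{t}}

\begin{document}

\title{On the Van Est theorem for simplicial manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Van Est map takes differential forms on a simplicial manifold $X$ to the Weil algebra of its higher Lie algebroid. We show that it is always a quasi-isomorphism on germs along the manifold of vertices. If the horn maps of $X$ are submersions, not necessarily surjective, we compute its global defect by a spectral sequence. This gives a Van Est theorem without the Kan condition. Its connectivity hypothesis is a homotopical condition on the orbits, and is necessary as well as sufficient once coefficients are allowed. For forms whose degree exceeds the codimension of the orbits, the range of the theorem is larger than the classical one.
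\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G\rra M$ be a Lie groupoid with Lie algebroid $A$. Differentiation at the units defines the Van Est map
\begin{equation}\label{eq:classical}
\VE\colon \Om^q(B_pG)\to \sW^{p,q}(A)
\end{equation}
from forms on the nerve of $G$ to the Weil algebra of $A$. It is due to Weinstein and Xu \cite{WX} for $q=0$, and to Weinstein, Mehta \cite{Meh} and Arias Abad--Crainic \cite{AC} in general. If the target fibers of $G$ are $n$-connected, it induces an isomorphism in cohomology for $p\le n$ and an injection for $p=n+1$ \cite{Cra,AC}. Li-Bland and Meinrenken \cite{LM} derived \eqref{eq:classical} from the Perturbation Lemma. They deduced a closed formula for it, its multiplicativity on normalized cochains, and the fact that it is a homotopy equivalence on germs along $M$. Their method was developed further in \cite{MS}.

The nerve of $G$ may be replaced by any simplicial manifold $X$, with $X_0=M$. The infinitesimal object is then the higher Lie algebroid proposed by \v{S}evera \cite{Sev}; see \cite{Pri,LRWZ,CdH} for constructions. Cabrera and del Hoyo \cite{CdH} recently defined a multiplicative Van Est map in this generality, for forms as well as functions. They proved a Van Est theorem for \emph{higher Lie groupoids}, that is, under the Kan condition that all horn maps are surjective submersions. Their connectivity hypothesis is imposed on the fibers of the face maps. Earlier, Nuiten \cite{Nui} had proved a Van Est theorem for derived higher stacks, under a connectivity hypothesis on the fibers of a map of stacks.

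In this paper we remove the Kan condition and determine the exact connectivity hypothesis. We begin by extending the results of \cite{LM} mentioned above to all simplicial manifolds. Write $\sW^{p,q}(X)$ for the Weil algebra, with its Chevalley--Eilenberg differential $\dCE$ of bidegree $(1,0)$.

\vskip.1in
\noindent{\bf Theorem A.}
{\it For every simplicial manifold $X$, the map $\VE\colon\Om^q(X_p)\to\sW^{p,q}(X)$ is given by a sum of differential operators indexed by the set partitions of $\{1,\ldots,p\}$, see \eqref{eq:formula}, and is multiplicative on normalized cochains. For every $q$, it is a quasi-isomorphism on the complex $\Om^q(X_\bullet)_M$ of germs along $M$.}
\vskip.1in

The main point here is the last assertion. It reduces the global problem to comparing the cohomology of a sheaf on $X$ with that of its restriction to $M$.

Call $X$ \emph{submersive} if its horn maps are submersions. Higher Lie groupoids are submersive. So are all their open simplicial subsets, for instance the local groupoid given by a neighborhood of the units in $G$. On a submersive $X$, the sheaves $\cH^{j,q}$ of local $\dCE$-cohomology turn out to be equivariant.

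\vskip.1in
\noindent{\bf Theorem B.}
{\it If $X$ is submersive, then for every $q$ there is a spectral sequence with
\[E_2^{i,j}=H^i(X,M;\cH^{j,q}),\]
converging to the relative cohomology of $\VE\colon \Om^q(X_\bullet)\to\sW^{\bullet,q}(X)$.}
\vskip.1in

A submersive $X$ defines a singular foliation of $M$. Let $X^\ell$ be $X$ with the leaf topology, and define the \emph{source fibers} of $X$ to be the homotopy fibers of the inclusion $M^\ell\to\|X^\ell\|$ into the realization. For a Lie groupoid these are the usual fibers, and for $M=\on{pt}$ we get the loop space of $\|X\|$. A space is \emph{homologically $n$-connected} if its reduced real homology vanishes in degrees $\le n$. Our main result is the following.

\vskip.1in
\noindent{\bf Theorem C.}
{\it Let $X$ be submersive, with leaves of codimension at most $c\le\infty$, and let $n\geq 0$. The following are equivalent:
\begin{enumerate}
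\item[(a)] The source fibers of $X$ are homologically $n$-connected.
\item[(b)] For all $q$ and all equivariant sheaves $\cL$, in particular for $\cL=\R$, the map
\[\VE\colon H^p(\Om^q(X_\bullet,\cL))\to H^p(\sW^{\bullet,q}(X,\cL))\]
is bijective for $p\le n+\max(0,q-c)$, and injective in the next degree.
\item[(c)] Statement {\rm (b)} holds for $q=0$.
\end{enumerate}}
\vskip.1in

We also describe the image in degree $n+1$ for $q=0$, and we treat coefficients in simplicial vector bundles. Connectivity of the fibers of the face maps implies (a), but not conversely (Proposition \ref{prop:levelwise} and Example \ref{ex:crossed}). For higher Lie groupoids and $q=0$, the implication from (a) to (c) should be seen as a relative of Nuiten's theorem. To our knowledge the case without the Kan condition, the converse, and the gain of $q-c$ degrees are new. For Lie groups the gain follows from Bott's work \cite{Bott}, while for Lie groupoids it improves the range $p\le n$ of \cite{AC}. Examples in Section \ref{subsec:sharp} show that the range cannot be enlarged, that the coefficients in (c) are needed, and that the theorem fails for general non-submersive $X$.

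The proof of Theorem A uses the d\'ecalage double complex of \cite{Cra,LM,CdH}. Theorem B expresses the idea that global cochains arise from infinitesimal ones by descent along the classifying space. For Lie groups, including infinite-dimensional ones, this idea appears in recent work of Nariman \cite{Nar}. The step from Theorem B to Theorem C is modeled on the theory of $n$-acyclic maps in \cite{BL}.

\section{Simplicial manifolds and their source fibers}

\subsection{Notation}
Manifolds are Hausdorff and paracompact. They may have uncountably many components, of varying dimensions. Let $X$ be a simplicial manifold, and $M=X_0$. A nondecreasing map $f\colon[p']\to[p]$ induces $X(f)\colon X_p\to X_{p'}$. We write $\partial_i$ and $\eps_i$ for faces and degeneracies, $v_0,\ldots,v_p\colon X_p\to M$ for the vertices, and $\iota\colon M\to X_p$ for the inclusion of the totally degenerate simplices.

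On $\Om^q(X_p)$ we have the de Rham differential $\dd$, the differential $\delta=\sum(-1)^i\partial_i^*$, and the cup product $\phi\cup\phi'=\on{pr}^*\phi\wedge(\on{pr}')^*\phi'$ given by the front and back faces. A form is \emph{normalized} if all $\eps_i^*$ annihilate it. Interchanging objects of bidegrees $(p,q)$ and $(p',q')$ will produce the sign $(-1)^{pp'+qq'}$. Thus $\dd$ and $\delta$ commute, and our signs differ from those of \cite{LM}.

\subsection{Horns}
A \emph{$(p,k)$-horn} is a family $(\sigma_i)_{0\le i\le p,\,i\ne k}$ in $X_{p-1}$ with $\partial_i\sigma_j=\partial_{j-1}\sigma_i$ for $i<j$. A \emph{filler} is an element $\sigma\in X_p$ with $\partial_i\sigma=\sigma_i$ for $i\neq k$.

\begin{definition}
A simplex $\sigma\in X_p$ is \emph{regular} if, for all $k$, every $(p,k)$-horn in $TX$ lying over the horn of $\sigma$ has a filler in $T_\sigma X_p$. Vertices are regular by convention. We call $X$ \emph{submersive} if all its simplices are regular.
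\end{definition}

The following is standard; compare \cite[Section 2]{Hen} and \cite[Section 2.2]{CdH}.

\begin{lemma}\label{lem:horn}
Suppose $\sigma\in X_p$ and its iterated faces are regular. Near the horn of $\sigma$, the $(p,k)$-horns form a manifold, whose tangent vectors are the horns in $TX$. The map from $X_p$ to this manifold is a submersion at $\sigma$, and so are the face maps. In any simplicial manifold, the hypothesis holds for all $\sigma\in\iota(M)$.
\end{lemma}
\begin{proof}
Use induction on $p$. The simplicial set $\Lambda^p_k$ is built from its vertex $k$ by attaching simplices of dimension $<p$ along horns. So the space of horns is an iterated fiber product, along maps that are submersions at the points in question. This gives the first claim, and regularity of $\sigma$ gives the second. The simplex $\Delta^p$ is built from any of its faces by horn attachments, which gives the third. Finally, for $x\in M$ the spaces $T_{\iota(x)}X_p$ form a simplicial vector space, and simplicial groups are Kan complexes.
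\end{proof}

We will use two consequences. A smooth family of horns through the horn of $\sigma$ has, locally, a smooth family of fillers through $\sigma$. Also, by splitting the tangent map of the horn map, horns in $TX$ over the horn of a simplex $\sigma'$ near $\sigma$ have fillers in $T_{\sigma'}X_p$ that depend smoothly on $\sigma'$ and linearly on the horn.

\subsection{Leaves}\label{subsec:leaves}
Let $X$ be submersive. For $x\in M$ put $D_x=Tv_1(\ker T_{\iota(x)}v_0)\subseteq T_xM$, where $v_0,v_1\colon X_1\to M$. This is a smooth distribution of variable rank. Subtracting vectors tangent to $\iota(M)$ shows that also $D_x=Tv_0(\ker T_{\iota(x)}v_1)$.

\begin{lemma}\label{lem:leaves}
For $\gamma\in X_1$ with $v_0(\gamma)=x$ and $v_1(\gamma)=y$, we have $Tv_1(\ker T_\gamma v_0)=D_y$ and $Tv_0(\ker T_\gamma v_1)=D_x$.
\end{lemma}
\begin{proof}
The edges $01$, $02$, $12$ of the simplex $\eps_1\gamma$ are $\gamma$, $\gamma$, $\iota(y)$. Consider tangent vectors at $\eps_1\gamma$ whose $01$-component is zero. Their other components $w_{02}$ and $w_{12}$ lie in $\ker Tv_0$, and have the same image under $Tv_1$. By regularity, either of the two can be prescribed arbitrarily in $\ker Tv_0$. This proves the first identity, and the second is symmetric.
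\end{proof}

It follows that
\begin{equation}\label{eq:bisub}
(T_\gamma v_0)^{-1}D_x=\ker T_\gamma v_0+\ker T_\gamma v_1=(T_\gamma v_1)^{-1}D_y .
\end{equation}
Hence $D_x$ and $D_y$ have the same codimension. So $v_1\colon v_0^{-1}(x)\to M$ has constant rank near $\iota(x)$, and is there a submersion onto an integral manifold of $D$ through $x$.

By the Stefan--Sussmann theorem \cite[Section 3]{KMS}, a smooth distribution having an integral manifold through every point partitions the manifold into immersed \emph{leaves}, and every connected integral manifold is an open subset of a leaf. Let $M^\ell$ be the disjoint union of the leaves of $D$. By \eqref{eq:bisub}, the distribution $(Tv_i)^{-1}D$ on $X_p$ does not depend on $i$. The disjoint union of its leaves is
\begin{equation}\label{eq:Xl}
X_p^\ell=X_p\times_{v_i,M}M^\ell\qquad\text{for each } i .
\end{equation}
Thus $X^\ell$ is a simplicial manifold, with a bijective immersion $\lambda\colon X^\ell\to X$.

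\begin{definition}
The \emph{source fiber} $F_x$ is the homotopy fiber over $x$ of the inclusion $M^\ell\to\|X^\ell\|$ into the fat realization.
\end{definition}

\begin{examples}\label{ex:fibers}
\begin{enumerate}
\item If $M$ is a point, then $F_x$ is the loop space of $\|X\|$.
\item Let $X=BG$ for a Lie groupoid $G$. Then $X^\ell$ is the disjoint union of the nerves of the restrictions $G|_O$ to the orbits. For $x\in O$, the realization of the nerve of $G|_O$ is a classifying space for the isotropy group $G_x$, and the inclusion of $O$ classifies the principal $G_x$-bundle $\tz^{-1}(x)\to O$. Hence $F_x\simeq\tz^{-1}(x)$.
\end{enumerate}
\end{examples}

\section{The Van Est map $\Om(X)\to\sW(X)$}\label{sec:VE}

In this section and the next, $X$ is an arbitrary simplicial manifold. We give a direct version of \v{S}evera's construction, in the form needed later. Equivalent constructions, including the coordinates used below, are found in \cite{CdH}; see also \cite{Pri,LRWZ}.

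\subsection{Adapted coordinates}
Let $\cB^{p,q}=\iota^{-1}\Om^q_{X_p}$ be the sheaf on $M$ of germs of $q$-forms on $X_p$, and $\cB^p=\bigoplus_q\cB^{p,q}$. Its global sections are the germs $\Om(X_p)_M$ along $M$. Let $\m\subseteq\cB^{p,0}$ be the ideal of functions vanishing on $M$.

The conormal bundles of $M$ in the $X_p$ form a cosimplicial vector bundle. Denote its normalized part in degree $k\geq1$ by $A_k^*$. Over a ball $U\subseteq M$, choose normalized functions $\xi^b\in\m$, defined on $X_{|b|}$, such that the differentials of those with $|b|=k$ form a frame of $A_k^*$. To find them, apply the normalization projector to arbitrary lifts of a frame.

For a subset $\alpha=\{\alpha_1<\cdots<\alpha_k\}\subseteq\{1,\ldots,p\}$ and $|b|=k$, let $\xi^b_\alpha$ be the pullback of $\xi^b$ to $X_p$ under the face with vertices $0,\alpha_1,\ldots,\alpha_k$. By the Dold--Kan decomposition, the differentials of the $\xi^b_\alpha$ form a frame of the conormal bundle. So $v_0$ and the $\xi^b_\alpha$ are coordinates on $X_p$ near each point of $U$.

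Call $f\colon[p]\to[p']$ \emph{pointed} if $f(0)=0$. In that case $X(f)^*$ commutes with $v_0^*$, and
\begin{equation}\label{eq:pointed}
X(f)^*\xi^b_\alpha=\begin{cases}\xi^b_{f(\alpha)}&\text{if $f$ is injective on $\{0\}\cup\alpha$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The Weil algebra}
Let $\cW$ be the sheaf of bigraded commutative algebras freely generated over $\Om_U$ by elements $\bx^b$ of bidegree $(|b|,0)$ and $\dd\bx^b$ of bidegree $(|b|,1)$. Here $\Om^q_U$ has bidegree $(0,q)$, and $\dd$ extends in the evident way.

Let $\theta_0,\theta_1,\ldots$ be variables of bidegree $(-1,0)$ with $\dd\theta_i=0$, and put
\[\Lambda_p=\wedge[\theta_1,\ldots,\theta_p],\qquad \wt\Lambda_p=\wedge[\theta_0,\ldots,\theta_p],\qquad\theta_\alpha=\theta_{\alpha_k}\cdots\theta_{\alpha_1}.\]
The rule $\theta_i\mapsto\theta_{f(i)}$ makes $\wt\Lambda_\bullet$ a cosimplicial algebra. Pointed maps also act on $\Lambda_\bullet$, by setting $\theta_0=0$. Taylor expansion in the $\xi^b_\alpha$ defines algebra morphisms commuting with $\dd$,
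\[u\colon\cB^p\to\cW\otimes\Lambda_p,\qquad u(v_0^*\omega)=\omega,\qquad u(\xi^b_\alpha)=\bx^b\theta_\alpha .\]
They annihilate $\m^{p+1}$. By \eqref{eq:pointed}, they commute with pointed maps. We record three observations.

\begin{enumerate}
\item[(i)] An algebra morphism out of $\cB^p$, or a derivation along such a morphism, that annihilates a power of $\m$ is determined by its values on $v_0^*\Om_U$, $\xi^b_\alpha$ and $\dd\xi^b_\alpha$. This is Taylor's theorem.
\item[(ii)] If a family of linear maps $w\colon\cB^p\to \cW\otimes\Lambda_p$ commutes with pointed maps, and $\phi\in\cB^p$ is normalized, then $w(\phi)$ is a multiple of $\theta_p\cdots\theta_1$. Indeed, the degeneracies act by setting one of the variables $\theta_i-\theta_{i-1}$ to zero, and the product of these variables is $\theta_p\cdots\theta_1$.
\item[(iii)] Such a family $w$ is the restriction to $\theta_0=0$ of a unique cosimplicial map $\wt w\colon\cB^p\to \cW\otimes\wt\Lambda_p$, namely $\wt w(\phi)=w(\partial_0^*\phi)$ with $\theta_{i+1}$ renamed $\theta_i$. This follows from $\partial_0\eps_0=\on{id}$, and from the fact that every $f\colon[p]\to[p']$ extends to a pointed map $[p+1]\to[p'+1]$ by adding a new initial element.
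\end{enumerate}

Suppose $(\cW',u')$ comes from another choice of functions. By (ii), $u'(\xi^b)=c^b\,\theta_{|b|}\cdots\theta_1$ for certain $c^b\in\cW'$. By (i), the assignment $\bx^b\mapsto c^b$ defines the unique morphism of differential $\Om_U$-algebras $\cW\to\cW'$ taking $u$ to $u'$. By uniqueness, these morphisms glue the local models to a sheaf $\cW$ on $M$. The same argument shows that $(\cW,u)$ is functorial in $X$. We put $\sW^{p,q}(X)=\Gamma(M,\cW^{p,q})$.

The derivation $\tau=\sum_i\partial/\partial\theta_i$ of $\wt\Lambda_p$ squares to zero and commutes with the cosimplicial structure.

\begin{proposition}\label{prop:dCE}
There is a unique derivation $\dCE$ of $\cW$, of bidegree $(1,0)$ and commuting with $\dd$, such that $(\dCE+\tau)\circ\wt u=0$. It squares to zero.
\end{proposition}
\begin{proof}
The maps $w=-(\tau\circ\wt u)|_{\theta_0=0}$ are derivations along $u$, commuting with $\dd$ and with pointed maps. By (ii), $w(\xi^b)=c^b\,\theta_{|b|}\cdots\theta_1$ for certain $c^b\in\cW$. We are forced to put $\dCE=w$ on $\Om_U=\cB^0$, together with $\dCE\bx^b=c^b$ and $\dCE\dd\bx^b=\dd c^b$. Then $\dCE\circ u=w$ by (i). So the cosimplicial map $(\dCE+\tau)\circ\wt u$ vanishes at $\theta_0=0$, and by (iii) it is zero. Since $\dCE$ anticommutes with $\tau$, we get $\dCE^2\circ\wt u=-\tau^2\circ\wt u=0$. Hence $\dCE^2$ vanishes on generators.
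\end{proof}

Geometrically, $\wt u$ is pullback under the universal simplicial map from the nerve of the pair groupoid of $\R^{0|1}$ to $X$, and $\tau$ generates the translations of $\R^{0|1}$.

\subsection{Definition and explicit formula}
\begin{definition}
For $\phi\in\cB^{p,q}$, let $\VE(\phi)\in\cW^{p,q}$ be the coefficient of $\theta_p\cdots\theta_1$ in $u(\phi)$, written to the left of this monomial. On global forms, $\VE$ is defined by passing to germs.
\end{definition}

Write $L$ for Lie derivatives and $\imath$ for contractions. In adapted coordinates, define operators of bidegree $(|\alpha|,0)$ on $\cW\otimes_{\Om_U}\cB^p$, where $\cB^{p,q}$ is placed in bidegree $(0,q)$, by
\[D_\alpha=\sum_{|b|=|\alpha|}\Big(\bx^b\,L\big(\partial/\partial\xi^b_\alpha\big)+\dd\bx^b\;\imath\big(\partial/\partial\xi^b_\alpha\big)\Big).\]

\begin{proposition}\label{prop:VE}
The map $\VE$ commutes with $\dd$ and satisfies $\VE\circ\,\delta=\dCE\circ\VE$. If $\phi$ is normalized, then $\VE(\phi\cup\phi')=\VE(\phi)\VE(\phi')$. For all $\phi\in\Om^q(X_p)$,
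\begin{equation}\label{eq:formula}
\VE(\phi)=\sum_{\{\alpha^1,\ldots,\alpha^r\}}\on{sign}(\alpha^1,\ldots,\alpha^r)\ \iota^*D_{\alpha^1}\cdots D_{\alpha^r}\phi .
\end{equation}
The sum is over the unordered partitions of $\{1,\ldots,p\}$ into nonempty sets. The sign is that of the permutation listing $\alpha^1,\ldots,\alpha^r$ in turn, each in increasing order.
\end{proposition}
\begin{proof}
The first claim holds because $u$ commutes with $\dd$. Let $a=\VE(\phi)$, and let $a'$ be the coefficient of $\theta_p\cdots\theta_0$ in $\wt u(\phi)$. For $i>0$ the element $u(\partial_i^*\phi)$ does not involve $\theta_i$, so $\VE(\delta\phi)=\VE(\partial_0^*\phi)=a'$. The coefficient of $\theta_p\cdots\theta_1$ in the equation $(\dCE+\tau)\wt u(\phi)=0$ reads $\dCE a-a'=0$.

Let $\phi$ be normalized and $\phi'\in\cB^{p'}$. By (ii),
\[u(\phi\cup\phi')=a\,\theta_p\cdots\theta_1\cdot\wt u(\phi')(\theta_p,\ldots,\theta_{p+p'}).\]
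We may set $\theta_p=0$ in the last factor. That factor has first degree zero, so it commutes with the $\theta_i$. This gives the product formula.

Finally, $\sum_\alpha D_\alpha\theta_\alpha$ is a nilpotent derivation of bidegree $(0,0)$. By (i),
\[u=\iota^*\exp\Big(\sum_\alpha D_\alpha\theta_\alpha\Big)=\iota^*\prod_\alpha(1+D_\alpha\theta_\alpha).\]
We have $D_{\alpha^1}\theta_{\alpha^1}\cdots D_{\alpha^r}\theta_{\alpha^r}=D_{\alpha^1}\cdots D_{\alpha^r}\,\theta_{\alpha^r}\cdots\theta_{\alpha^1}$, and \eqref{eq:formula} follows.
\end{proof}

\begin{example}
For $X=BG$ we have $A_k=0$ for $k>1$, so only the partition into singletons contributes. The arrows $g_1\cdots g_i$ identify $B_pG$ with a $p$-fold fiber product of $G$ along $\tz$, and $D_{\{i\}}$ acts on the $i$-th factor. Each factor is differentiated once and then restricted to the units. So $\partial/\partial\xi^b_{\{i\}}$ may be replaced by the left-invariant vector field on that factor which agrees with it along $M$. Up to sign conventions, these are the generating vector fields of the commuting $G$-actions on $B_pG$ used in \cite{WX,LM}, and \eqref{eq:formula} is the formula of \cite{LM} written in a frame.
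\end{example}

\section{The local Van Est theorem}

\begin{theorem}\label{th:local}
For every simplicial manifold and every $q$, the map $\VE\colon(\cB^{\bullet,q},\delta)\to(\cW^{\bullet,q},\dCE)$ is a quasi-isomorphism of complexes of sheaves.
\end{theorem}

All terms are $C^\infty_M$-modules, hence acyclic for global sections. So this theorem and Proposition \ref{prop:VE} give Theorem A. For the proof we fix $x\in M$ and work with germs at $x$ throughout.

\subsection{Forms vanishing to high order}
\begin{lemma}\label{lem:high}
$H^p(\m^k\cB^{\bullet,q})=0$ for $p<k$.
\end{lemma}
\begin{proof}
Let $E_p=X_{p+1}$, with face maps $\partial_1,\ldots,\partial_{p+1}$. The map $\kappa=\partial_0\colon E_p\to X_p$ commutes with faces. It has the section $\eps_0$, so it is a submersion near $x$. Let $T_\cF E_p=\ker T\kappa$, and let $\m_E$ be the ideal of $M$ in $E_p$, with the convention $\m_E^l=(1)$ for $l\le0$. The spaces
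\[C^{p,s}=\m_E^{k-s}\;\Gamma\big(\wedge^sT^*_\cF E_p\otimes\kappa^*\wedge^qT^*X_p\big)\]
form a double complex, for $\delta$ and the de Rham differential along the fibers of $\kappa$.

Choose fiber coordinates $y$ vanishing on $\eps_0(X_p)$. Then $\m_E$ is generated by the $y$'s and $\kappa^*\m$. The Poincar\'e homotopy operator for the contraction $y\mapsto ty$ raises the order of vanishing along $M$ by one, so it maps $C^{p,s}$ to $C^{p,s-1}$. Hence $C^{p,\bullet}$ is a resolution of $\m^k\cB^{p,q}$. It now suffices to show that $(C^{\bullet,s},\delta)$ is acyclic for $s<k$.

Let $h_j\colon E_p\to E_{p+1}$, for $0\le j\le p$, be induced by the map $[p+2]\to[p+1]$ with values $(0,\ldots,0,j+1,\ldots,p+1)$. These maps fix $M$. They form a deformation of $E$ in the sense of Appendix \ref{app:lift}, with end map $\iota\circ v_0$.

We lift this deformation to germs of vector bundle maps of $\kappa^*TX$ and of $T_\cF E$. By Lemma \ref{lem:lift}, we only need smooth linear fillers. For $\kappa^*TX$ they are provided by Lemma \ref{lem:horn} at $\iota(x)$. A $(p+1,j+1)$-horn in $T_\cF E$, together with the zero vector as $0$-th face, is a $(p+2,j+2)$-horn in $TX$. Its filler lies in $\ker T\partial_0=T_\cF E$, so Lemma \ref{lem:horn} applies again.

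Pullback under the lifted maps preserves the order of vanishing along $M$. Thus the identity of $C^{\bullet,s}$ is homotopic to pullback under a bundle map covering $\iota\circ v_0$. For $s<k$ the elements of $C^{p,s}$ vanish on $M$, so this pullback is zero.
\end{proof}

\subsection{The associated graded map}\label{subsec:gr}
Let $R$ be the ring of germs of functions on $M$ at $x$, and let $\n\subseteq\cW$ be the ideal generated by the $\bx^b$. It is the ideal generated by $\cW^{>0,0}$, so it is preserved by $\dCE$, and $\dCE R\subseteq\n$. Both $u$ and $\wt u$ take $\m^k\cB^p$ to $\n^k\otimes\wt\Lambda_p$.

Consider the cosimplicial $R$-modules $N=\m/\m^2$ and $Q=\cB^{\bullet,1}/\m\cB^{\bullet,1}$. Let $\bar N$ be the complex of free $R$-modules $(\n/\n^2)^{\bullet,0}$, with basis $\bx^b$. Let $\bar Q$ be the complex $(\cW/\n)^{\bullet,1}$, with basis the $\dd\bx^b$ together with a basis of $\Om^1_M$. Then
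\begin{equation}\label{eq:gr}
\on{gr}^k_\m\cB^{\bullet,q}=S^kN\otimes_R\wedge^qQ,\qquad\on{gr}^k_\n\cW^{\bullet,q}=S^k\bar N\otimes_R\wedge^q\bar Q.
\end{equation}
On the left the powers are taken in each cosimplicial degree. On the right they are graded powers of complexes.

\begin{lemma}\label{lem:gr}
$\VE$ induces a quasi-isomorphism between the complexes \eqref{eq:gr}.
\end{lemma}
\begin{proof}
Let $P_1,\ldots,P_{k+q}$ be $k$ copies of $N$ followed by $q$ copies of $Q$. Define
\[\nu\colon P_1\otimes\cdots\otimes P_{k+q}\to\bar P_1\otimes\cdots\otimes\bar P_{k+q}\]
by applying $\on{gr}u$ to each factor, multiplying in $\Lambda_p$, and taking the coefficient of $\theta_p\cdots\theta_1$. This map is equivariant for $\mathfrak S_k\times\mathfrak S_q$, acting with Koszul signs on the target. The computations in the proof of Proposition \ref{prop:VE} show that $\nu$ is a cochain map, and that
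\[\nu(a_1\cup\cdots\cup a_{k+q})=\VE(a_1)\otimes\cdots\otimes\VE(a_{k+q})\]
for normalized $a_i\in P_i$.

By the choice of the $\xi^b$, the map $\VE$ is an isomorphism from the normalized complex of $P_i$ onto $\bar P_i$. By the Eilenberg--Zilber theorem, the cup product is a quasi-isomorphism from the tensor product of the normalized complexes to the complex of the tensor product. Hence $\nu$ is a quasi-isomorphism. The map in the lemma is obtained from $\nu$ by taking coinvariants, twisted by the sign character of $\mathfrak S_q$. This is an exact operation over $\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
By Lemma \ref{lem:gr}, the map $\cB^{\bullet,q}/\m^k\cB^{\bullet,q}\to(\cW/\n^k)^{\bullet,q}$ is a quasi-isomorphism for all $k$. The complex $\m^k\cB^{\bullet,q}$ has no cohomology in degrees $p<k$ by Lemma \ref{lem:high}, and $\n^k$ is zero in those degrees. So $\VE$ is an isomorphism on $H^p$ for $p\le k-2$, where $k$ is arbitrary.
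\end{proof}

\section{The Van Est spectral sequence}

\subsection{Sheaves on $X$}
A \emph{sheaf on $X$} consists of sheaves of real vector spaces $\cF_p$ on $X_p$, with maps $X(f)^{-1}\cF_{p'}\to\cF_p$ compatible with composition \cite[Section 5]{Del}. It is \emph{equivariant} if these maps are isomorphisms. The equivariant sheaves form an abelian subcategory.

Write $\sC(Y,\cdot)$ for the global sections of the Godement resolution on a space $Y$. The cohomology $H(X,\cF)$ is that of the total complex $\sC(X,\cF)$ of the $\sC(X_p,\cF_p)$. Regard $M$ as a constant simplicial manifold $M_\bullet$. We let $H(X,M;\cF)$ be the relative cohomology of the restriction map $\sC(X,\cF)\to\sC(M_\bullet,\iota^{-1}\cF)$. These definitions extend to complexes of sheaves in nonnegative degrees. If the cohomology sheaves are equivariant, then $\sC(M_\bullet,\iota^{-1}\cF)\to\sC(M,\cF_0)$ is a quasi-isomorphism, so $H(X,M;\cF)$ is computed by the columns $p\geq1$ of $\sC(X,\cF)$.

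For an equivariant sheaf $\cL$, put
\[\Om^q(X_p,\cL)=\Gamma(X_p,\Om^q\otimes_\R\cL_p),\qquad\sW^{p,q}(X,\cL)=\Gamma(M,\cW^{p,q}\otimes_\R\cL_0).\]
We have $\iota^{-1}(\Om^q\otimes\cL)=\cB^{\bullet,q}\otimes\cL_0$, so $\VE$ is defined with coefficients in $\cL$. All these sheaves are fine. Theorem \ref{th:local} therefore gives a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^p(X,M;\Om^q\otimes\cL)\to H^p(\Om^q(X_\bullet,\cL))\xrightarrow{\VE}H^p(\sW^{\bullet,q}(X,\cL))\to\cdots
\end{equation}

\subsection{Equivariance up to homotopy}
The sheaf $\Om^q$ is not equivariant, but it has a weaker property. For a sheaf $\cF$ on $X$, define a complex of sheaves on $X_p$ by
\[\cK_p^r(\cF)=\bigoplus_{g\colon[r]\to[p]}X(g)^{-1}\cF_r ,\]
with the simplicial differential. Its stalk at $\sigma$ is the cochain complex of $\Delta^p$, with coefficients in the stalks of $\cF$ at the simplices $X(g)\sigma$. Any $f\colon[p']\to[p]$ gives a restriction map
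\[\on{res}_f\colon\cK_p(\cF)\to X(f)^{-1}\cK_{p'}(\cF).\]

\begin{definition}
The sheaf $\cF$ is \emph{homotopy equivariant} if all $\on{res}_f$ are quasi-isomorphisms. The cohomology sheaves of the $\cK_p(\cF)$, with the inverses of the $\on{res}_f$, then form equivariant sheaves $\cH^j(\cF)$.
\end{definition}

\begin{proposition}\label{prop:heq}
If $X$ is submersive, then $\Om^q$ is homotopy equivariant.
\end{proposition}
\begin{proof}
Fix $\sigma\in X_p$, and let $Y_r$ be the disjoint union, over all $g\colon[r]\to[p]$, of the germs of $X_r$ at $X(g)\sigma$. The stalk of $\cK_p(\Om^q)$ at $\sigma$ is $\Om^q(Y_\bullet)$. Let $Y'\subseteq Y$ be the part where $g$ is constant equal to $0$.

The maps $h_j(g)=(0,\ldots,0,g(j),\ldots,g(r))$, with $j+1$ initial zeros, form a deformation of $\Delta^p$ onto its vertex $0$. By Lemmas \ref{lem:horn} and \ref{lem:lift}, it lifts to a deformation of $Y$. The lift preserves $Y'$, and its end map $e$ takes values in $Y'$. Hence $e^*$ is a homotopy inverse to the restriction $\Om^q(Y_\bullet)\to\Om^q(Y'_\bullet)$.

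So restriction to the first vertex is a quasi-isomorphism. Reversing the order of the vertices gives the same for the last vertex. By the two-out-of-three property, restriction to the edge $(0,i)$ is a quasi-isomorphism, and hence so is restriction to its last vertex $i$. Another use of the same property treats arbitrary $f$.
\end{proof}

Put $\cH^{j,q}=\cH^j(\Om^q)$. Since $\cK_0(\Om^q)=\cB^{\bullet,q}$, Theorem \ref{th:local} identifies $\cH^{j,q}_0$ with the $j$-th cohomology sheaf of $(\cW^{\bullet,q},\dCE)$. The next statement, together with \eqref{eq:les}, contains Theorem B.

\begin{theorem}\label{th:ss}
If $X$ is submersive and $\cL$ is equivariant, there is a first quadrant spectral sequence
\[E_2^{i,j}=H^i(X,M;\cH^{j,q}\otimes\cL)\ \Longrightarrow\ H^{i+j}(X,M;\Om^q\otimes\cL).\]
Moreover, $\cH^{j,q}=0$ for $j<q-c$ if all leaves have codimension at most $c$.
\end{theorem}
\begin{proof}
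We have $\cK_p(\Om^q\otimes\cL)=\cK_p(\Om^q)\otimes\cL_p$. So the spectral sequence follows from Propositions \ref{prop:heq} and \ref{prop:descent}.

For the last claim we use the notation of Section \ref{subsec:gr}. The differential $\bar Q^0\to\bar Q^1$ is the transpose of $Tv_1\colon\ker Tv_0|_M\to TM$, so its rank at $x$ is $\dim D_x$. Since $R$ is a local ring, $\bar Q$ is the direct sum of a contractible complex and a complex $\bar Q'$ of free modules in degrees $\geq0$, whose degree $0$ part has rank at most $c$. Hence $\wedge^q\bar Q$ is homotopy equivalent to $\wedge^q\bar Q'$, which is zero in degrees below $q-c$. By \eqref{eq:gr}, each $\on{gr}^k_\n\cW^{\bullet,q}$ has no cohomology in those degrees. The filtration is finite in each degree, so the same holds for $\cW^{\bullet,q}$.
\end{proof}

\section{Van Est theorems}
From now on $X$ is submersive, unless stated otherwise.

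\subsection{Reduction to the leaves}
We identify local systems on $\|X^\ell\|$ with locally constant equivariant sheaves $\cG$ on $X^\ell$. As usual, $H(X^\ell,M^\ell;\cG)$ is then the singular cohomology of the pair $(\|X^\ell\|,M^\ell)$ with local coefficients \cite{Seg,Del}.

\begin{lemma}\label{lem:lambda}
\begin{enumerate}
\item If $\cE$ is an equivariant sheaf on $X$, then $\lambda^{-1}\cE$ is a local system.
\item If $\cG$ is a local system, then the sheaves $R^j\lambda_*\cG$ are equivariant, and there is a spectral sequence
\[H^i(X,M;R^j\lambda_*\cG)\ \Longrightarrow\ H^{i+j}(X^\ell,M^\ell;\cG).\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Section \ref{subsec:leaves}, the map $v_1\colon v_0^{-1}(x)\to M$ has a section $s$ over a neighborhood of $x$ in its leaf. On this neighborhood, $\lambda^{-1}\cE_0=s^{-1}v_1^{-1}\cE_0\cong s^{-1}v_0^{-1}\cE_0$ is constant.

(2) A face map $\partial\colon X_p\to X_{p-1}$ is a submersion. So every point has a basis of neighborhoods $O\times B$, with $B$ a ball, on which $\partial$ is the projection to $O$. By \eqref{eq:Xl}, we have $\lambda^{-1}(O\times B)=\lambda^{-1}(O)\times B$. Homotopy invariance of cohomology with local coefficients shows that $\partial^{-1}R^j\lambda_*\cG_{p-1}\to R^j\lambda_*\cG_p$ is an isomorphism. The same follows for degeneracies, since they are sections of face maps.

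Let $\mathcal I$ be the Godement resolution of $\cG$. Then $\lambda_*\mathcal I$ is a complex of flabby sheaves with equivariant cohomology sheaves. Comparing the columns $p\geq1$ gives $H(X,M;\lambda_*\mathcal I)=H(X^\ell,M^\ell;\cG)$. Now take the hypercohomology spectral sequence.
\end{proof}

\begin{proposition}\label{prop:orbit}
The source fibers of $X$ are homologically $n$-connected if and only if $H^i(X,M;\cE)=0$ for all equivariant sheaves $\cE$ and all $i\le n+1$.
\end{proposition}
\begin{proof}
Suppose that $H^i(X,M;\cdot)$ vanishes on equivariant sheaves for all $i<m$. Then $H^m(X,M;\cdot)$ is left exact on equivariant sheaves. Furthermore, Lemma \ref{lem:lambda} gives
\begin{equation}\label{eq:leray}
H^m(X,M;\lambda_*\cG)\cong H^m(X^\ell,M^\ell;\cG)
\end{equation}
for all local systems $\cG$. As $\lambda$ is surjective, every equivariant $\cE$ embeds into $\lambda_*\lambda^{-1}\cE$. Thus $H^m(X,M;\cE)$ embeds into $H^m(X^\ell,M^\ell;\lambda^{-1}\cE)$.

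It follows that $H^m(X,M;\cdot)$ vanishes on all equivariant sheaves if and only if $H^m(X^\ell,M^\ell;\cdot)$ vanishes on all local systems. By induction on $m$, the vanishing condition in the proposition is equivalent to
\begin{equation}\label{eq:top}
H^i(\|X^\ell\|,M^\ell;\cG)=0\quad\text{for all local systems $\cG$ and all $i\le n+1$.}
\end{equation}

The source fibers are nonempty, and their reduced homology groups form local systems $\wt H_j(F)$. The relative Serre spectral sequence reads
\[H^i\big(\|X^\ell\|;\on{Hom}(\wt H_j(F),\cG)\big)\ \Longrightarrow\ H^{i+j+1}(\|X^\ell\|,M^\ell;\cG).\]
If $\wt H_j(F)=0$ for all $j\le n$, this gives \eqref{eq:top}. Otherwise let $j\le n$ be minimal with $\wt H_j(F)\neq0$. Then $H^{j+1}(\|X^\ell\|,M^\ell;\cG)$ is the space of morphisms of local systems $\wt H_j(F)\to\cG$, which is nonzero for $\cG=\wt H_j(F)$.
\end{proof}

\subsection{The main theorem}
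\begin{proof}[Proof of Theorem C]
Put $q'=\max(0,q-c)$. By \eqref{eq:les}, statement (b) says that $H^p(X,M;\Om^q\otimes\cL)=0$ for $p\le n+1+q'$.

Assume (a). In Theorem \ref{th:ss}, the term $E_2^{i,j}$ vanishes for $j<q'$. By Proposition \ref{prop:orbit}, it also vanishes for $i\le n+1$. This gives (b), and (b) contains (c).

Suppose (a) fails. By Proposition \ref{prop:orbit}, there is a smallest $m\le n+1$ such that $H^m(X,M;\cL)\neq0$ for some equivariant $\cL$. By minimality, Theorem \ref{th:ss} gives
\[H^m(X,M;\Om^0\otimes\cL)\cong H^m(X,M;\cH^{0,0}\otimes\cL),\]
and $H^m(X,M;\cdot)$ is left exact on equivariant sheaves. The constant functions define an embedding $\cL\to\cH^{0,0}\otimes\cL$. So the displayed group is nonzero, and (c) fails.
\end{proof}

In degree $n+1$, the obstruction to integrating a class is topological. This is the counterpart of the period condition in \cite{Cra}.

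\begin{theorem}\label{th:periods}
If the source fibers are homologically $n$-connected, there is an exact sequence
\[0\to H^{n+1}(C^\infty(X_\bullet))\xrightarrow{\VE}H^{n+1}(\sW^{\bullet,0}(X))\to H^{n+2}(\|X^\ell\|,M^\ell;\R).\]
\end{theorem}
\begin{proof}
Theorem \ref{th:ss} and Proposition \ref{prop:orbit} give $H^{n+2}(X,M;\Om^0)\cong H^{n+2}(X,M;\cH^{0,0})$. An element of the stalk of $\cH^{0,0}$ at $\sigma\in X_p$ is a family of germs $f_i$ at the vertices $v_i(\sigma)$, with $v_0^*f_i=v_1^*f_j$ near the edge $(i,j)$ of $\sigma$ for all $i\le j$. The germ $v_i^*f_i$ at $\sigma$ is independent of $i$ and determines the family. The condition for $i=j$ shows that $f_i$ is locally constant along the leaves.

We obtain an embedding of equivariant sheaves $\cH^{0,0}\to\lambda_*\R$. By left exactness and \eqref{eq:leray}, the group $H^{n+2}(X,M;\Om^0)$ embeds into $H^{n+2}(\|X^\ell\|,M^\ell;\R)$. Now use \eqref{eq:les}.
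\end{proof}

\subsection{Comparison with conditions on the face maps}
The classical argument with the d\'ecalage double complex uses connectivity of the fibers of $\partial_0$, one degree at a time. Such a hypothesis implies ours.

\begin{proposition}\label{prop:levelwise}
Suppose the fibers of $\partial_0\colon X_{p+1}\to X_p$ are homologically $(n-p)$-connected for $0\le p\le n$. Then the source fibers of $X$ are homologically $n$-connected.
\end{proposition}
\begin{proof}
Let $\cE$ be equivariant, and let $\kappa\colon E\to X$ be as in Lemma \ref{lem:high}. For fixed $p$, consider the nerve of the Lie groupoid $E_p\times_{X_p}E_p\rra E_p$. Its source fibers are the fibers of $\kappa$, by Examples \ref{ex:fibers}. Since $\kappa$ has a section, the cohomology of this nerve with coefficients in the pullback of $\cE_p$ is $H(X_p,\cE_p)$. By Proposition \ref{prop:orbit}, the map
\[H^i(X_p,\cE_p)\to H^i(E_p,\kappa^{-1}\cE_p)\]
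is bijective for $i\le n-p$. Because of the section, it is injective for all $i$ and $p$.

Hence $H^i(X,\cE)\to H^i(E,\kappa^{-1}\cE)$ is bijective for $i\le n$ and injective for $i=n+1$. By equivariance, $\kappa^{-1}\cE$ is the pullback of $\cE_0$ under $v_0\colon E\to M$. The deformation of $E$ onto $M$ commutes with $v_0$, so restriction identifies $H(E,\kappa^{-1}\cE)$ with $H(M,\cE_0)$. Thus $H^i(X,M;\cE)=0$ for $i\le n+1$, and Proposition \ref{prop:orbit} applies.
\end{proof}

\begin{example}\label{ex:crossed}
Let $X$ be the nerve of the Lie $2$-group given by the central inclusion $\on{U}(1)\to\on{U}(2)$. Here $M$ is a point and $X_1=\on{U}(2)$, so the hypothesis of Proposition \ref{prop:levelwise} fails for $n=1$. The source fiber is $\on{U}(2)/\on{U}(1)=\on{SO}(3)$, up to homotopy. Theorem C applies with $n=2$ and $c=0$, and gives an isomorphism for $p\le q+2$.
\end{example}

\subsection{Coefficients in vector bundles}
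Let $V\to X$ be a simplicial vector bundle whose total space is submersive. Examples are the nerves of VB-groupoids, and in particular of representations of Lie groupoids. Following Cabrera--Drummond \cite{CD}, let $\Om^q_k(V_p)$ and $\sW^{p,q}_k(V)$ consist of the elements of weight $k$ for the scalar multiplications $m_t$. For $q=0$ and $k=1$, the first of these is the space of cochains on $X$ with values in $V^*$.

\begin{theorem}
If the source fibers of $X$ are homologically $n$-connected, then $\VE\colon H^p(\Om^q_k(V_\bullet))\to H^p(\sW^{\bullet,q}_k(V))$ is bijective for $p\le n$ and injective for $p=n+1$.
\end{theorem}
\begin{proof}
Let $z\colon X\to V$ be the zero section. The forms of weight $k$ define a fine sheaf $\cF$ on $X$. It is a direct summand of $z^{-1}\Om^q_V$, with projector $\frac1{k!}\frac{d^k}{dt^k}\big|_{t=0}m_t^*$. Homotopy equivariance is a condition on stalks, so it passes to pullbacks and to summands. Hence $\cF$ is homotopy equivariant.

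Adapted functions $\xi^b$ on $V$ may be chosen of weight $0$ or $1$. In such coordinates the projector acts on the Weil algebra, and commutes with $\VE$ by \eqref{eq:formula}. So Theorem \ref{th:local} for $V$, at the points of $z(M)$, identifies $H(M_\bullet,\iota^{-1}\cF)$ with $H(\sW_k^{\bullet,q}(V))$. Finally, $H^p(X,M;\cF)=0$ for $p\le n+1$, by Propositions \ref{prop:descent} and \ref{prop:orbit}.
\end{proof}

\subsection{Sharpness}\label{subsec:sharp}
\begin{remarks}
\begin{enumerate}
\item \emph{The range in Theorem C cannot be enlarged in general.} Take the trivial bundle of groups $\on{U}(1)\times\R^c\rra\R^c$, with $n=0$. Its Weil algebra is $\Om(\R^c)[\bx,\dd\bx]$, with $\dCE=0$. By Bott's computation for compact groups \cite{Bott}, applied with parameters, the image of $\VE$ in cohomology is $\Om(\R^c)[\dd\bx]$. Let $q'=\max(0,q-c)$, and let $\omega$ be a nonzero $(q-q')$-form on $\R^c$. The class $\omega\,\bx\,(\dd\bx)^{q'}$, of bidegree $(q'+1,q)$, is not in the image.

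\item \emph{The coefficients in {\rm(c)} are needed.} For a nontrivial finite group and $\cL=\R$, the Van Est map is a quasi-isomorphism, although the source fiber is disconnected. On the other hand, suppose $M$ is a single leaf and $\|X\|$ is simply connected. Then all equivariant sheaves are constant, and the proof shows that $\cL=\R$ suffices.

\item \emph{Submersiveness cannot be dropped.} Let $X$ be the nerve of the multiplicative monoid $\R$. The element $0$ is a natural transformation between the identity functor and the constant functor, so $\|X\|$ and its loop space are contractible. A $1$-cocycle satisfies $f(ab)=f(a)+f(b)$, and taking $b=0$ gives $f=0$. But $X$ has the same Weil algebra as the group $\R^\times$, so $H^1(\sW^{\bullet,0}(X))=\R$. Thus $\VE$ is not surjective in degree $1$.
\end{enumerate}
\end{remarks}

\appendix

\section{Lifting simplicial homotopies}\label{app:lift}
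Let $Y$ be a simplicial object in some category. Only its face maps will be used. A \emph{deformation} of $Y$ is a family of morphisms $h_j\colon Y_r\to Y_{r+1}$, for $0\le j\le r$, such that
\begin{equation}\label{eq:homotopy}
\partial_ih_j=\begin{cases}h_{j-1}\partial_i&i<j,\\ \on{id}&i=j=0,\\ \partial_jh_{j-1}&i=j>0,\\ h_j\partial_{i-1}&i>j+1.\end{cases}
\end{equation}
These are the face identities of a simplicial homotopy starting at the identity \cite{GJ}. The \emph{end map} $e=\partial_{r+1}h_r$ commutes with faces. After applying any contravariant functor to vector spaces, the operator $h=\sum(-1)^jh_j^*$ satisfies $h\delta+\delta h=\on{id}-e^*$.

\begin{lemma}\label{lem:lift}
Suppose $Y\to Z$ commutes with faces, and $(h_j)$ is a deformation of $Z$. Assume that every $(r+1,j+1)$-horn of morphisms $Y_r\to Y_r$, lying over the faces of $h_j\colon Z_r\to Z_{r+1}$, has a filler $Y_r\to Y_{r+1}$ lying over $h_j$. Then $(h_j)$ lifts to a deformation of $Y$.
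\end{lemma}
\begin{proof}
Construct the lifts by induction on $r$, and for fixed $r$ by induction on $j$. Equation \eqref{eq:homotopy} prescribes all faces of the lift of $h_j$ except the $(j+1)$-st, in terms of lifts already constructed. The identities \eqref{eq:homotopy} for those lifts say that the prescribed faces form a horn; this is the usual filling of the prism $\Delta^r\times\Delta^1$, one simplex at a time. Choose a filler.
\end{proof}

No compatibility with degeneracies is required. For this reason, local sections of the horn maps are enough in the applications.

\section{Descent for homotopy equivariant sheaves}\label{app:descent}

\begin{proposition}\label{prop:descent}
For every homotopy equivariant sheaf $\cF$ on a simplicial space $X$, there is a first quadrant spectral sequence
\[E_2^{i,j}=H^i(X,M;\cH^j(\cF))\ \Longrightarrow\ H^{i+j}(X,M;\cF).\]
\end{proposition}
\begin{proof}
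By a \emph{system} we mean a family of complexes of sheaves $\cK_p$ on $X_p$, in nonnegative degrees, with functorial maps $\on{res}_f\colon\cK_p\to X(f)^{-1}\cK_{p'}$. For a system $\cK$, put
\[\sT^k(\cK)=\prod_{[p_0]\to\cdots\to[p_k]}\sC\big(X_{p_k},X(f)^{-1}\cK_{p_0}\big),\]
where $f\colon[p_0]\to[p_k]$ is the composite. Define a differential in $k$ as the alternating sum of the maps given by omitting one object of the chain. Omitting the first object uses $\on{res}$, omitting the last one uses pullback, and the others use the identity. Let $\sT(\cK)$ be the total complex. The functor $\sT$ is exact and preserves quasi-isomorphisms.

We claim that for any sheaf $\cF$, pullback defines a quasi-isomorphism
\begin{equation}\label{eq:T}
\sC(X,\cF)\to\sT(\cK(\cF)).
\end{equation}
Indeed, for fixed $r$ the complex $\sT^\bullet(\cK^r(\cF))$ is a product over chains $[r]\to[p_0]\to\cdots\to[p_k]$. It is the standard complex for the derived limit of the functor
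\[(g\colon[r]\to[p])\ \mapsto\ \sC(X_p,X(g)^{-1}\cF_r)\]
on the category of arrows out of $[r]$. This category has the initial object $\on{id}_{[r]}$, so the complex is a resolution of $\sC(X_r,\cF_r)$. These resolutions are compatible with the simplicial differential in $r$, which proves the claim.

An equivariant sheaf $\cE$ is itself a system, by inverting its structure maps. Since $\Delta^p$ is acyclic, $\cE\to\cK(\cE)$ is a quasi-isomorphism of systems. By \eqref{eq:T}, the complex $\sT(\cE)$ therefore computes $H(X,\cE)$.

All of this is natural with respect to pullback along $M_\bullet\to X$, so it holds for the relative complexes as well. Now filter $\cK(\cF)$ by the canonical truncations of the complexes $\cK_p(\cF)$. The $j$-th graded piece is quasi-isomorphic to the equivariant sheaf $\cH^j(\cF)$, placed in degree $j$. Applying the relative version of $\sT$ gives the spectral sequence. It converges because all degrees are nonnegative.
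\end{proof}

\end{document}
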